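\documentclass[aps,onecolumn,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Linewidth-Limited Reconstruction of Sub-Wavelength Disorder from Single-Photon Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bozsoki \emph{et al.} [Phys.\ Rev.\ Lett.\ \textbf{97}, 227402 (2006); arXiv:0708.2485] showed that angular correlations of spontaneous emission reveal the disorder potential of a heterostructure, provided that its length scale $L$ exceeds the wavelength $\lambda_0$.

Here the resolution limit of the same measurement is determined for their model of independent two-level systems with a smooth Gaussian random potential in $d$ dimensions. Up to logarithmic factors it is $L\simeq\lambda_0(\gamma/W)^{1/d}$, where $\gamma$ is the homogeneous linewidth and $W$ the disorder strength. Above this length, an explicit procedure recovers the individual realization of the potential to any prescribed mean-square accuracy. It needs a signal-to-noise ratio that is only polynomial in $\lambda_0/L$, and no knowledge of the excitation profile. Below this length, at any polynomial signal-to-noise ratio, no procedure recovers more than a vanishing fraction of the variance. Both statements are proved uniformly in the spot size.
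\end{abstract}

\maketitle

\section{Introduction}

Interface roughness and alloy fluctuations make the transition energy of a quantum wire or well depend on position. Reference~\cite{PRL} proposed to measure this landscape by letting the luminescence from two directions interfere. Reference~\cite{Source} analyzed the scheme for uncoupled two-level systems. It showed that the reconstruction is faithful for $L\gg\lambda_0$, and it evaluated the signal in closed form for a sinusoidal potential. Random potentials were treated numerically. Both papers take the wavelength to be the lower limit of the method. Recent work on spectrally resolved luminescence maps infers statistical parameters of the disorder rather than its sub-wavelength realization~\cite{Wakabayashi}.

For \emph{discrete} emitters the wavelength is known not to be a limit, since they can be separated by frequency and then located one at a time~\cite{Betzig,Oijen}. That work suggests that about $W/\gamma$ emitters can be distinguished per focal region, and we borrow its idea of isolating first and locating afterwards. Stability theorems for super-resolution likewise treat sparse point sources~\cite{Candes,Demanet}. A continuous landscape has no isolated lines: at a typical frequency, a focal region contains of order $(\lambda_0/L)^d$ resonant points or contour segments. Moment methods can recover the graph of a function~\cite{Henrion}, but they use spatial information of unlimited resolution.

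In this paper we show that the resolution limit for a continuous random landscape is
\begin{equation}\label{law}
L_{\min}\simeq\lambda_0\,\frac{\gamma}{W}\quad\text{(wire)},\qquad
L_{\min}\simeq\lambda_0\sqrt{\frac{\gamma}{W}}\quad\text{(well)},
\end{equation}
up to logarithms. The part of the discrete emitters is played by the van Hove singularities~\cite{vanHove} of the landscape. At a long time delay, only stationary points of the potential contribute to the signal, as specular points do in scattering from rough surfaces~\cite{Kodis}. Disorder gives these points different energies, so most of them can be isolated. The angular dependence of the phase then yields the Legendre transform of the potential around each one.

That spectral data at one isolated critical energy can encode a Taylor series is known from semiclassical inverse problems~\cite{Guillemin,Colin}. Our converse follows the tradition of counting the degrees of freedom of an image~\cite{Toraldo}. The new results are the stable recovery of an entire random landscape from noisy far-field data, and the proof that the two bounds meet at Eq.~(\ref{law}).

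Section~\ref{sec:meas} defines the measurement, states the two bounds and describes the reconstruction. Section~\ref{sec:tls} evaluates the signal of a single realization. In Sec.~\ref{sec:random} we average over the disorder and complete both proofs.

\section{Measuring correlations}\label{sec:meas}

\subsection{Dimensionless parameters and resolution limit}

We write the transition energy as $E(x)=E_0+W\xi(x/L)$ with $x\in\mathbb R^d$, and use the variables
\[
u=x/L,\qquad q=L\,\Delta q,\qquad \Omega=(\hbar\omega-E_0)/W,\qquad \alpha=\gamma/W .
\]
The light cone restricts the momentum difference of the two emission directions to $|q|\le Q=4\pi L/\lambda_0$. A smaller aperture only changes the factor $4\pi$. Apart from a constant, the correlation function is given by Eq.~(7) of Ref.~\cite{Source},
\begin{equation}\label{U}
U_\Omega(q)=\int g_\alpha(\xi(u)-\Omega)\,S(u)\,e^{iq\cdot u}\,\dd u,
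\qquad g_\alpha(E)=\frac1\pi\frac{\alpha}{E^2+\alpha^2}.
\end{equation}
The experiment records $Y=U+\epsilon\zeta$ for all $\Omega$ and $|q|\le Q$. Here $\zeta$ is independent complex Gaussian white noise of unit intensity in $(\Omega,q)$. By Plancherel's theorem, $\epsilon$ fixes the noise per unit area of the image. We take $\alpha$ to be known and make two assumptions.

\emph{Potential.} The field $\xi$ is centered, stationary and Gaussian, with unit variance and covariance $\int e^{iq\cdot u}\rho(q)\,\dd q$. The spectral density $\rho$ is bounded, and $\int e^{r|q|}\rho(q)\,\dd q<\infty$ for all $r$. This includes band-limited disorder and the Gaussian correlation function $e^{-|u|^2/2}$.

\emph{Source.} We take $S(u)=S_0(u)f(\xi(u))$, with an excitation profile $0\le S_0\le1$ and an occupation factor $0<f\le1$, for example a Fermi function. The $n$th derivatives of $S_0$ and $f$ are bounded by $C_0^n n!^2$. The profile vanishes outside $[-\ell,\ell]^d$ and satisfies $S_0\ge S_{\min}>0$ on the field of view $V=[-\ell/2,\ell/2]^d$. The spot size $\ell\ge1/Q$ is otherwise arbitrary.

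A reconstruction $\hat\xi$ is any measurable function of $Y$. Its error is
\begin{equation}
\mathcal E=\ell^{-d}\,\av\int_V|\hat\xi(u)-\xi(u)|^2\,\dd u ,
\end{equation}
where $\av$ averages over disorder and noise. Ignoring the data gives $\mathcal E=1$. In the following statement all constants may depend on $d,\rho,C_0,S_{\min}$ and $f$, but not on $Q,\alpha,\epsilon$ or $\ell$.

\medskip\noindent\textbf{Theorem.} \emph{Let $Q,\alpha,\epsilon\in(0,1]$.}

\emph{(a) There is a constant $B$ with the following property. For every $\eta>0$ there are $A$ and $Q_0>0$ such that the procedure of Sec.~\ref{sec:proc} achieves $\mathcal E\le\eta$ whenever}
\begin{equation}\label{upper}
Q\le Q_0,\qquad \epsilon\le Q^{A}e^{-2\alpha\tau},\qquad\text{where }\ \tau=Q^{-d}\ln^B(1/Q).
\end{equation}

\emph{(b) Every reconstruction, even one that uses $\rho$, $S_0$ and $f$, satisfies}
\begin{equation}\label{lower}
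\mathcal E\ \ge\ 1-C\,\frac{Q^d}{\alpha}\,\ln^{d+3}\frac{e}{Q\epsilon}.
\end{equation}

For $\alpha\le Q^d/\ln^B(1/Q)$ the exponential in Eq.~(\ref{upper}) is at least $e^{-2}$, so polynomial precision suffices. In particular, put $L/\lambda_0=(\gamma/W)^z$ with $z>0$ and let $\gamma/W\to0$. For $z<1/d$, any prescribed accuracy is reached with $\epsilon$ a fixed power of $L/\lambda_0$. For $z>1/d$, we have $\mathcal E\to1$ for every such power. This is the precise meaning of Eq.~(\ref{law}).

For comparison, consider the spectral centroid used in Eq.~(5) of Ref.~\cite{Source}. With $S\equiv1$, no noise and an unlimited symmetric energy scan, it returns the low-pass part of $\xi$. Its error is $1-\int_{|q|\le Q}\rho=1-O(Q^d)$, however narrow the line.

\subsection{Reconstruction procedure}\label{sec:proc}

We set
\begin{equation}\label{par}
\Lambda=\ln(1/Q),\qquad h=Q^d\Lambda^{-b},\qquad \tau=Q^{-d}\Lambda^B .
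\end{equation}
The exponent $b$ is fixed in Sec.~\ref{sec:count}, and then $B$ in Sec.~\ref{sec:regular}. Neither depends on $\eta$. An order $m\ge2$ and a bound $M$ are chosen in Sec.~\ref{sec:error}, and the noise exponent is
\begin{equation}\label{A}
A=m(d+1)+d^2/2 .
\end{equation}

We need two cutoff functions. The function $0\le\chi\le1$ equals one on $[-1,1]$ and vanishes outside $[-2,2]$. The window $w(u)=\int\hat w(q)e^{iq\cdot u}\dd q$ has an even $\hat w\ge0$ of unit integral, supported in $|q|\le1$. We choose $\chi$ and $\hat w$ with $n$th derivatives bounded by $C^{n+1}n!^2$. Their Fourier transforms then decay as $\exp(-\sqrt{|\cdot|}/C)$. Note that $w(u)\ge\cos1$ for $|u|\le1$.

Divide $V$ into equal cubic cells of side between $1/(2dQ)$ and $1/(dQ)$. The cells are treated separately. Multiplying $Y$ by a phase moves the center of a cell to $u=0$. The procedure has four steps.

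\emph{1. Time domain.} Form $\tilde G(t,q)=e^{\alpha|t|}\int Y_\Omega(q)e^{it\Omega}\dd\Omega$. By Eq.~(\ref{U}), its noise-free part is
\begin{equation}\label{G}
G(t,q)=\int S(u)\,e^{i(q\cdot u+t\xi(u))}\,\dd u .
\end{equation}

\emph{2. Spectral windows.} For each integer $k$ with $|kh|\le\Lambda$, let $\Omega_k=kh$. Define a narrow and a wide window by $\chi_{k,j}(E)=\chi((E-\Omega_k)/jh)$ with $j=1,4$. For multi-indices $|\beta|\le m$, define $F_{k,j}$ and $\phi_\beta$ by
\[
\chi_{k,j}(E)e^{i\tau E}=\int F_{k,j}(t)e^{itE}\dd t,\qquad
u^\beta w(Qu)=\int\phi_\beta(q)e^{iq\cdot u}\dd q .
\]
Since $\phi_\beta$ is supported in the light cone, the data determine
\begin{equation}
\tilde Z^{k,j}_\beta=\int_0^{2\tau}\!\dd t\int\!\dd q\;F_{k,j}(t)\,\phi_\beta(q)\,\tilde G(t,q).
\end{equation}
Window $k$ is \emph{accepted} if both $|\tilde Z^{k,1}_0|$ and $|\tilde Z^{k,4}_0|$ exceed $\Theta=\tau^{-d/2}\Lambda^{-d}$.

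\emph{3. Legendre transform.} For an accepted window, regard $\tilde Z^{k,4}_\beta/\tilde Z^{k,4}_0$ as moments, and compute the corresponding cumulants $\tilde\kappa_\beta$. Put
\begin{equation}\label{Psit}
\tilde\Psi(p)=\sum_{1\le|\beta|\le m}\mathrm{Re}\big[(i\tau)^{|\beta|-1}\tilde\kappa_\beta\big]\frac{p^\beta}{\beta!},
\qquad \tilde c_k=\nabla\tilde\Psi(0).
\end{equation}
Discard the window if the Hessian of $\tilde\Psi$ at $0$ is singular. Otherwise consider the function with value $\Omega_k$ at $\tilde c_k$ whose gradient is minus the local inverse map of $\nabla\tilde\Psi$. Let $P_k$ be its Taylor polynomial of degree $m$ at $\tilde c_k$.

\emph{4. Assembly.} At a point $u$ of the cell, choose the nearest $\tilde c_k$, and let $\hat\xi(u)$ be $P_k(u)$ truncated to $[-M,M]$. If no window remains, set $\hat\xi=0$.

For a wire, step 3 gives a stationary point at $\mathrm{Re}\,\tilde\kappa_1$ with curvature $1/(\tau\,\mathrm{Im}\,\tilde\kappa_2)$.

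\section{Correlations of Two-Level Systems}\label{sec:tls}

Throughout the proof of part (a), $Q$ is small and Eq.~(\ref{upper}) holds. A quantity is \emph{negligible} if it is $O(Q^n)$ for every $n$. We write $x\lesssim y$ for $|x|\le\Lambda^Cy$, where $C$ may depend on $m$. We also use the auxiliary scales
\begin{equation}
R=\Lambda^3/Q,\qquad \nu=\Lambda^{-(d^2+4d+2)},\qquad r_0=\nu/\Lambda^2,\qquad s=\nu\sqrt h/\Lambda .
\end{equation}

In this section we consider one realization with
\begin{equation}\label{reg}
|\partial^\beta\xi(u)|\le\beta!\,\Lambda\qquad\text{for all $\beta$ and all }|u|\le R+2 .
\end{equation}
Section~\ref{sec:count} shows that Eq.~(\ref{reg}) fails only with negligible probability.

With $a(u)=S(u)\,w(Qu)\,\chi(2|u|^2/R^2)$, define
\begin{equation}\label{Z}
Z^{k,j}_\beta=\int u^\beta a(u)\,\chi_{k,j}(\xi(u))\,e^{i\tau\xi(u)}\,\dd u .
\end{equation}
The noise-free part of $\tilde Z$ differs from $Z$ only through the truncation of the $t$ integral and the cutoff at $|u|\sim R$. Both differences are negligible, because of the decay of the two Fourier transforms, provided that $\tau h\ge\Lambda^3$.

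The noise in $\tilde Z$ is Gaussian, with standard deviation at most
\[
\sqrt{2\pi}\,\epsilon e^{2\alpha\tau}\|F_{k,j}\|_2\|\phi_\beta\|_2\le CQ^Ah^{1/2}Q^{-|\beta|-d/2}\le CQ^{A-|\beta|}.
\]
There are $O(\Lambda/h)$ such variables. Hence, except with negligible probability,
\begin{equation}\label{noise}
|\tilde Z^{k,j}_\beta-Z^{k,j}_\beta|\le\Lambda Q^{A-|\beta|}\qquad\text{for all }k,j,\beta .
\end{equation}
We assume this as well. For $\beta=0$ the bound is $o(\Theta)$.

Let $H=\nabla^2\xi$. The nearly stationary points of window $k$ form the set
\begin{equation}
N_k=\{u:\ |u|\le R,\ |\xi(u)-\Omega_k|\le8h,\ |\nabla\xi(u)|\le s\}.
\end{equation}
We distinguish three kinds of windows. A window is \emph{empty} if $N_k=\emptyset$. It is \emph{simple} if $N_k$ is nonempty, has diameter below $r_0$, and all eigenvalues of $H$ on $N_k$ have modulus at least $\nu$. All other windows are \emph{blended}.

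In a simple window, pick $u_0\in N_k$. On the ball $|u-u_0|\le2r_0$, Eq.~(\ref{reg}) gives $\|H(u)-H(u_0)\|\le\nu/2$. The map $u\mapsto u-H(u_0)^{-1}\nabla\xi(u)$ is therefore a contraction of this ball. Its fixed point $c$ is the only stationary point there, and
\begin{equation}\label{grad}
|\nabla\xi(u)|\ge\tfrac12\nu|u-c|\ \text{ on the ball},\qquad \|H(c)^{-1}\|\le2/\nu .
\end{equation}
Consequently $N_k$ lies within a distance $\sigma=2s/\nu=2\sqrt h/\Lambda$ of $c$. Moreover,
\begin{equation}\label{flat}
|\xi(u)-\xi(c)|\le C\Lambda\sigma^2\le h/2\qquad\text{for }|u-c|\le2\sigma .
\end{equation}
We introduce local coordinates $v$ and a local cutoff $\theta$ by
\begin{equation}\label{coord}
u=c+\nu^2Tv,\qquad T=|H(c)|^{-1/2},\qquad \theta(u)=\chi(|v|^2).
\end{equation}
The cutoff equals one for $|u-c|\le2\sigma$. It vanishes for $|u-c|\ge2\nu^{3/2}$, so its support lies in the ball above.

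\subsection{Suppression of the regular points}\label{sec:regular}

Let $\Phi$ be $u^\beta a\,\chi_{k,j}(\xi)$ or, in a simple window, $u^\beta a\,[\chi_{k,j}(\xi)-\theta]$. We claim that
\begin{equation}\label{nonstat}
|\nabla\xi|\ge s\ \text{ on }\mathrm{supp}\,\Phi\quad\Longrightarrow\quad\int\Phi\,e^{i\tau\xi}\,\dd u\ \text{ is negligible}.
\end{equation}

Put $y=|\nabla\xi(u)|$, $X=\nabla\xi/y^2$ and $K=\lceil\Lambda^2\rceil$. On the support of $\Phi$, partial derivatives of order $n\le K$ satisfy
\begin{equation}\label{symb}
|\partial^nX|\le y^{-1}(\Lambda^Cy/s^2)^n,\qquad |\partial^n\Phi|\le C_mR^m(\Lambda^Cy/s^2)^n ,
\end{equation}
with $C$ independent of $m$ and $B$.

To see this, note that the product and chain rules generate at most $(Cn)^n$ terms. This number and all factorials that occur are at most $\Lambda^{Cn}$. The $l$th derivative of $z/|z|^2$ is bounded by $C^l\,l!\,|z|^{-1-l}$, and $y/s^2\ge\max(1,1/y)$. This gives the bound on $X$. In $\chi_{k,j}(\xi)$, each derivative of $\chi$ brings a factor $1/jh\le1/s^2$, multiplied by a derivative of $\xi$. A first derivative of $\xi$ gives at most $y/s^2$. For a higher one we use Eq.~(\ref{reg}) and $1/s^2\le(y/s^2)^2$. The derivatives of $a$ and $\theta$ are at most $\Lambda^{Cn}$, and those of $u^\beta$ at most $C_mR^m$.

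Since $e^{i\tau\xi}=(i\tau)^{-1}X\cdot\nabla e^{i\tau\xi}$, an integration by parts replaces $\Phi$ by $(i/\tau)\,\mathrm{div}(X\Phi)$. After $K$ steps there are at most $d^K(K+1)!$ terms. Each contains $\Phi$ and $K$ components of $X$, with $K$ derivatives in total. The powers of $y$ in Eq.~(\ref{symb}) cancel, so
\begin{equation}
\Big|\int\Phi\,e^{i\tau\xi}\,\dd u\Big|\le C_mR^{m+d}\Big(\frac{\Lambda^{C_1}}{\tau s^2}\Big)^{K},
\end{equation}
where $C_1\ge2$ is independent of $m$ and $B$. We fix $B$ such that $\tau s^2\ge\Lambda^{C_1+1}$. This proves Eq.~(\ref{nonstat}), and it also ensures $\tau h\ge\Lambda^3$.

Define $J_\beta=\int u^\beta a\,\theta\,e^{i\tau\xi}\,\dd u$. Equations (\ref{grad}), (\ref{flat}) and (\ref{nonstat}) have three consequences.
\begin{enumerate}
\item[(i)] If the window is empty, or simple with $|\xi(c)-\Omega_k|>3h$, then $Z_0^{k,1}$ is negligible and the window is rejected. Indeed, the support of $\chi_{k,1}(\xi)$ misses $N_k$.
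\item[(ii)] If the window is simple with $|\xi(c)-\Omega_k|\le3h$, then $Z^{k,4}_\beta-J_\beta$ is negligible. Indeed, $\chi_{k,4}(\xi)-\theta$ vanishes for $|u-c|\le2\sigma$, and $|\nabla\xi|\ge s$ on the rest of the support.
\item[(iii)] If the window is simple with $|\xi(c)-\Omega_k|\le h/2$, then $Z^{k,1}_0-J_0$ is negligible for the same reason.
\end{enumerate}

\subsection{Spatial information from a stationary point}

We use the method of stationary phase with parameters in the following standard form~\cite{Hormander,Sogge}. Let $\varphi$ and $a_1$ range over bounded subsets of $C^\infty(\{|v|\le2\})$, with $a_1$ supported in $|v|\le\sqrt2$. Suppose that $\nabla\varphi(0)=0$, that $\nabla^2\varphi(0)$ has eigenvalues $\pm1$, and that $\|\nabla^2\varphi(v)-\nabla^2\varphi(0)\|\le1/2$. For small $p$ and $\mu\ge1$,
\begin{equation}
\int a_1(v)\,e^{i\mu(\varphi(v)+p\cdot v)}\,\dd v=\mu^{-d/2}e^{i\mu\psi(p)}\mathcal A(p),
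\end{equation}
where $\psi(p)$ is the stationary value of $\varphi(v)+p\cdot v$. Each $p$ derivative of $\mathcal A$ is bounded uniformly in $\mu$, $\varphi$ and $a_1$. Furthermore $|\mathcal A(0)|=(2\pi)^{d/2}|a_1(0)|+O(1/\mu)$.

In the coordinates (\ref{coord}) we take $\varphi=\nu^{-4}[\xi(u)-\xi(c)]$, $a_1=a\theta$ and $\mu=\tau\nu^4$. The derivatives of $\varphi$ of order $n\ge3$ are $O(\Lambda\nu^{3n/2-4})=o(1)$. The $n$th $v$ derivatives of $a$ are $O((\Lambda\nu^{3/2})^n)$. The hypotheses therefore hold, and
\begin{equation}\label{gen}
\mathcal J(p):=\int a\,\theta\,e^{i\tau(\xi(u)+p\cdot u)}\,\dd u
=\frac{e^{i\tau\Psi(p)}\,\mathcal A(Tp/\nu^2)}{\tau^{d/2}\,|\det H(c)|^{1/2}} .
\end{equation}
Here $\Psi(p)$ is the stationary value of $\xi(u)+p\cdot u$ near $c$, that is, the local Legendre transform of the potential. It obeys
\begin{equation}\label{leg}
\nabla\Psi(0)=c,\qquad \nabla^2\Psi(0)=-H(c)^{-1},\qquad \nabla\xi(\nabla\Psi(p))=-p .
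\end{equation}

Consider an accepted simple window. By (i), (ii) and Eq.~(\ref{noise}), $|J_0|=|\mathcal J(0)|\ge\Theta/2$. With Eq.~(\ref{grad}) this gives $1/|\mathcal A(0)|\lesssim1$. The cumulants $\kappa_\beta$ of the moments $J_\beta/J_0$ satisfy $(i\tau)^{|\beta|}\kappa_\beta=\partial^\beta\ln\mathcal J(0)$. Equation~(\ref{gen}) then yields
\begin{equation}\label{cum}
(i\tau)^{|\beta|-1}\kappa_\beta-\partial^\beta\Psi(0)\lesssim1/\tau\le Q^d,\qquad 1\le|\beta|\le m .
\end{equation}
The unknown source enters only through $\mathcal A$, and so only through this error term.

It remains to include the noise. We have $c\lesssim1/Q$, and the derivatives of $\Psi$ of orders $2$ to $m$ are $\lesssim1$. Hence $J_\beta/J_0\lesssim Q^{-|\beta|}$. By (ii) and Eq.~(\ref{noise}), the measured moments deviate from these by $\lesssim Q^{A-d^2/2-|\beta|}$. Each cumulant is a polynomial in the moments whose terms all have total order $|\beta|$, so the same bound holds for $\tilde\kappa_\beta-\kappa_\beta$. With Eq.~(\ref{A}),
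\[
\tau^{|\beta|-1}(\tilde\kappa_\beta-\kappa_\beta)\lesssim Q^{A-d^2/2-m-d(m-1)}=Q^d .
\]
Thus the derivatives of $\tilde\Psi$ and $\Psi$ of orders $1$ to $m$ agree up to $\lesssim Q^d$. In particular, the window is not discarded in step 3.

Repeated differentiation of the last relation in Eq.~(\ref{leg}) expresses the derivatives of $\xi$ at $c$ as polynomials in $[\nabla^2\Psi(0)]^{-1}$ and the higher derivatives of $\Psi$. All these arguments are $\lesssim1$. Since also $|\xi(c)-\Omega_k|\le3h$, every accepted simple window satisfies
\begin{equation}\label{jet}
|\tilde c_k-c|+\max_{|\beta|\le m}\big|\partial^\beta P_k(\tilde c_k)-\partial^\beta\xi(c)\big|\ \lesssim\ Q^d .
\end{equation}

Conversely, a simple window \emph{is} accepted if $|\xi(c)-\Omega_k|\le h/2$ and $a(c)$ exceeds a positive constant. In that case Eq.~(\ref{gen}) gives $|J_0|\ge\tau^{-d/2}\Lambda^{-d/2}/C\gg\Theta$, and (ii) and (iii) apply.

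\section{Random Potential}\label{sec:random}

\subsection{Number of blended windows}\label{sec:count}

The assumption on $\rho$ gives $\av|\partial^\beta\xi(0)|\le C_r|\beta|!\,r^{-|\beta|}$ for every $r$. Almost every realization therefore extends to an entire function on $\mathbb C^d$. By Fernique's theorem~\cite{Fernique}, a finite norm of a Gaussian vector has a Gaussian tail. So the maximum of $|\xi|$ on a polydisc of radius $2$ with real center exceeds $\Lambda$ with probability at most $Ce^{-\Lambda^2/C}$. A union bound over $O(R^d)$ lattice centers and Cauchy's inequalities show that the event $\mathcal G$ defined by Eq.~(\ref{reg}) fails with negligible probability.

We also need two density bounds. A nontrivial linear combination of values and distinct derivatives of $\xi$ has variance $\int|\Pi|^2\rho$, where $\Pi$ is a nonzero exponential polynomial. This variance is positive, since the zeros of $\Pi$ form a null set. Hence $(\xi,\nabla\xi,H)$ at one point has a bounded density.

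For the same reason, the covariance determinant $\Delta(z)$ of $(\xi,\nabla\xi)$ at the two points $0$ and $z$ vanishes only at $z=0$. It is real analytic, and it has a positive limit at infinity by the Riemann--Lebesgue lemma. The \L ojasiewicz inequality~\cite{Loj} bounds an analytic function from below by a power of the distance to its zero set. It gives $\Delta(z)\ge\min(1,|z|)^{2n_*}/C$ for some $n_*$. The two-point density is thus at most $Cr_0^{-n_*}$ for $|z|\ge r_0/4$.

Let $n_k$ be the largest number of points of $N_k$ with mutual distances at least one. We show that
\begin{equation}\label{count}
\av\Big[\mathbf 1_{\mathcal G}\sum_{k\ \mathrm{blended}}n_k\Big]=o(Q^{-d}).
\end{equation}
On $\mathcal G$, the ball of radius $s$ around any point of $N_k$ is contained in
\[
N_k^+=\{u:\ |u|\le R+1,\ |\xi(u)-\Omega_k|\le9h,\ |\nabla\xi(u)|\le C\Lambda s\}.
\]

Suppose first that $N_k$ has diameter at least $r_0$. Each of its points then has a partner in $N_k$ at distance at least $r_0/2$. The pairs $(u,u')\in N_k^+\times N_k^+$ with $|u-u'|\ge r_0/4$ therefore fill a volume of at least $n_ks^{2d}/C$. The expectation of this volume is at most $CR^{2d}r_0^{-n_*}h^2(\Lambda s)^{2d}$. Summed over the $O(\Lambda/h)$ windows, this case contributes at most
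\[
C\Lambda^{2d+1}R^{2d}r_0^{-n_*}h=CQ^{-d}\,r_0^{-n_*}\Lambda^{8d+1-b}.
\]
Since $r_0$ is a power of $\Lambda$ independent of $b$, we can fix $b$ so that this is $O(Q^{-d}/\Lambda)$.

In any other blended window, $n_k=1$. The set $N_k^+$ then contains a ball of radius $s$ on which $\|H\|\le C\Lambda$ and some eigenvalue of $H$ lies in $[-2\nu,2\nu]$. Such symmetric matrices fill a volume of at most $C\nu\Lambda^{d^2}$, because for a fixed traceless part the trace is confined to $d$ intervals of length $O(\nu)$. The one-point density bound and the same volume argument give a contribution of at most
\[
C\,\frac{\Lambda}{h}\,s^{-d}R^d\,h\,(\Lambda s)^d\,\nu\Lambda^{d^2}=CQ^{-d}/\Lambda .
\]
This proves Eq.~(\ref{count}).

\subsection{Reconstruction error}\label{sec:error}

By the Kac--Rice formula, the mean density of stationary points is the probability density of $\nabla\xi$ at zero times $\av|\det H|$, which is positive~\cite{Azais}. A stationary Gaussian field with a spectral density is ergodic~\cite{Adler}. Hence $\xi$ almost surely has a stationary point.

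Given $\delta>0$, let $\mathcal H_u$ be the event that the following two conditions hold.
\begin{itemize}
\item There is a stationary point $c$ with $|c-u|\le r$ and $|\xi(c)|\le r$.
\item For every $c'$ with $|c'-u|\le r+2$, the Taylor polynomial of $\xi$ of degree $m$ about $c'$ reproduces $\xi(u)$ to within $\delta$.
\end{itemize}
The probability of $\mathcal H_u$ depends neither on $u$ nor on $Q$. It exceeds $1-\delta$ if we choose first $r$ and then $m$ large enough, because $\xi$ is entire.

We do not know which windows are blended, and these may return arbitrary positions $\tilde c_k$. However, each returns at most one. Call a point of the cell \emph{exceptional} if it lies within a distance $r+2$ of the cell boundary, or of $N_k$ or $\tilde c_k$ for some blended $k$. Each $N_k$ is covered by $n_k$ unit balls, and the cell has volume of order $Q^{-d}$. By Eq.~(\ref{count}), the expected fraction of exceptional points is $o(1)$.

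Now let $u$ be non-exceptional, and assume $\mathcal H_u$ and Eqs.~(\ref{reg}) and (\ref{noise}). The stationary point $c$ lies in $N_k$, where $\Omega_k$ is the grid energy nearest to $\xi(c)$. This window is neither empty nor blended, so it is simple. Since $c$ lies in the cell,
\[
a(c)\ge S_{\min}\cos(1)\min_{|y|\le r}f(y)>0 ,
\]
and the window is accepted. By Eq.~(\ref{jet}) it returns a position within a distance $r+1$ of $u$.

The position selected in step 4 is at least as close to $u$, so it too comes from a simple window. The stationary point of that window lies within a distance $r+2$ of $u$. Equation~(\ref{jet}) and $\mathcal H_u$ then show that the selected polynomial deviates from $\xi(u)$ by at most $2\delta$.

In all other cases, $\hat\xi(u)$ differs by at most $2M$ from the truncation of $\xi(u)$ to $[-M,M]$. Averaging over the cell gives
\begin{equation}
\mathcal E\le8\delta^2+8M^2\big(\delta+o(1)\big)+2\,\av\big(|\xi(0)|-M\big)_+^2 .
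\end{equation}
The estimates are the same in every cell, so they are uniform in $\ell$. Choosing $M$ large, then $\delta$ small, and finally $Q_0$ small proves part (a).

\subsection{Information contained in the light cone}

For part (b) we bound the mutual information $I$ between $\xi$ and $Y$. After a Fourier transformation in $\Omega$, the data are $\Gamma(t,q)=e^{-\alpha|t|}G(t,q)$ plus white noise of intensity $2\pi\epsilon^2$.

Cover the ball $|q|\le Q$ by $\mathcal N$ cubes of side $1/\ell$ with disjoint interiors. Since $Q\ell\ge1$, we can take $\mathcal N$ between two constant multiples of $(Q\ell)^d$. Revealing the data on all these cubes can only increase $I$. We treat $t\ge0$; negative $t$ gives the same bound.

On each box $[l,l+1]\times\text{cube}$, with $l=0,1,\dots$, expand $\Gamma$ in orthonormal products of Legendre polynomials. Let $n$ be the degree in $t$ and $\beta$ the multi-degree in $q$. On an interval of length $l_0$, Rodrigues' formula and $n$ integrations by parts bound the $n$th coefficient of a function $F$ by $l_0^n\|F^{(n)}\|_2/(2^nn!)$. The coefficients $\Gamma_{ln\beta}$ therefore satisfy
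\begin{align}
\sum_{\rm cubes}|\Gamma_{ln\beta}|^2
&\le\frac{4^{-n-|\beta|}}{n!^2\,\ell^{2|\beta|}}\int_l^{l+1}\!\dd t\int_{\mathbb R^d}\!\dd q\;|\partial_t^n\partial_q^\beta\Gamma|^2\nonumber\\
&\le\frac{(2\pi)^d\,4^{-n-|\beta|}\,e^{-2\alpha l}}{n!^2}\int_{[-\ell,\ell]^d}\big(1+\xi(u)^2\big)^n\,\dd u .
\end{align}
The second line uses Plancherel's theorem, $S\le1$, $\alpha\le1$ and $|u^\beta|\le\ell^{|\beta|}$. Since $\av(1+\xi^2)^n\le4^nn!\le e^4n!^2$, we obtain
\begin{equation}
\sum_{\rm cubes}\av|\Gamma_{ln\beta}|^2\le C\ell^d\,e^{-2\alpha l}\,4^{-n-|\beta|}.
\end{equation}

The coefficients carry independent Gaussian noise. The capacity formula for parallel Gaussian channels~\cite{Cover} bounds $I$ by the sum of $\ln(1+\av|\Gamma_{ln\beta}|^2/2\pi\epsilon^2)$ over all coefficients. Using the concavity of the logarithm in the sum over cubes,
\begin{equation}\label{info}
I\le2\mathcal N\sum_{l,n,\beta}\ln\!\big(1+x\,e^{-2\alpha l}\,4^{-n-|\beta|}\big)\le C\,\frac{(Q\ell)^d}{\alpha}\,\ln^{d+3}x ,
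\qquad x=\frac{C}{Q^d\epsilon^2}\ge e .
\end{equation}
For the last step, put $x'=x\,4^{-n-|\beta|}$. The sum over $l$ is at most $C(1+\ln^2x')/\alpha$ if $x'\ge1$, and at most $Cx'/\alpha$ otherwise. The first case occurs for $O(\ln^{d+1}x)$ pairs $(n,\beta)$, and the remaining terms decay geometrically.

Finally, expand $\xi$ in the eigenfunctions of its covariance operator on $V$. The coefficients are independent Gaussian variables whose variances obey $v_i\le(2\pi)^d\sup\rho$ and $\sum_iv_i=\ell^d$. By independence, their mutual informations $I_i$ with $Y$ sum to at most $I$. By the Gaussian rate-distortion bound~\cite{Cover}, any estimate of the $i$th coefficient has mean-square error at least $v_ie^{-2I_i}\ge v_i(1-2I_i)$. Hence
\begin{equation}
\mathcal E\ge1-2(2\pi)^d(\sup\rho)\,I/\ell^d .
\end{equation}
Inserting Eq.~(\ref{info}) gives Eq.~(\ref{lower}) and completes the proof. This part uses only the boundedness of $\rho$, so it also holds for rough potentials.

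The result explains why the sinusoidal model of Ref.~\cite{Source} shows no such gain. For $\xi=\sin2\pi u$ and an infinite homogeneous spot, the signal is supported on $q\in2\pi\mathbb Z$. If $Q<2\pi$, only $q=0$ is visible, and this term is unchanged when the potential is shifted. In that model all maxima share one energy, as do all minima, so every window containing a stationary point is blended. Randomness lifts this degeneracy.

\section{Conclusions}

For uncoupled two-level systems with smooth Gaussian disorder, angular photon correlations determine the potential down to the length $\lambda_0(\gamma/W)^{1/d}$. Up to logarithms, they do not determine it on shorter scales at polynomial precision. This replaces the condition $L\gg\lambda_0$ of Refs.~\cite{PRL,Source} by a threshold that is proved from both sides, holds for wires and wells, and requires no change in the measured quantity.

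The theorem is asymptotic, and the procedure has not been tested numerically. The powers of the logarithm in Eqs.~(\ref{upper}) and (\ref{lower}) do not match, and the noise exponent $A$ grows with the accuracy demanded. We have kept the continuum model of Ref.~\cite{Source}, with a constant linewidth and without kinetic or Coulomb coupling between sites. In a real structure, the finite extent of the excitonic states will impose a further lower limit on $L$.

\end{document}
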